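\documentclass[a4paper,oneside,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbf{R}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\KK}{\mathbf{K}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Aut}{\mathrm{Aut}}
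\newcommand{\Diag}{\mathrm{Diag}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}

\title[Clifford--Klein forms beyond Anosov representations]{Compactification of Clifford--Klein forms of classical group manifolds beyond Anosov representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a torsion-free group act on a classical Lie group $G$ by left and right multiplication, the left representation dominating the right one in operator norm. For $\dim G\geq 6$, we prove that the quotient is the interior of a compact manifold whenever the Riemannian locally symmetric space of the left representation is. The group need not be word hyperbolic, the representations need not be Anosov, and the domination need not be uniform. In higher rank, apart from a few small groups, a divergent singular value gap and finiteness of the homotopy type suffice, and the quotient is then a smooth bundle with compact fibers over the locally symmetric space. In rank one, all Clifford--Klein forms of the group manifold $\SL_2(\CC)$ by finitely generated torsion-free groups are tame.
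\end{abstract}

\maketitle

\section{Introduction}

This note has two aims. Gu\'eritaud, Guichard, Kassel, and Wienhard \cite[Th.\,1.3 \& 4.1]{GGKW} compactified the quotients of a classical group manifold $(G\times G)/\Diag(G)$ by a word hyperbolic group $\Gamma$ acting through a pair $(\rho_L,\rho_R)$, where $\rho_L$ is $P_1$-Anosov and uniformly dominates $\rho_R$. They deduced that these quotients are topologically tame. Our first aim is to compactify such quotients without the Anosov condition, without hyperbolicity, and without uniformity. Our second aim is to identify them up to diffeomorphism in higher rank. To our knowledge this is new even under the assumptions of \cite{GGKW}.

We call a manifold \emph{topologically tame} (resp.\ \emph{smoothly tame}) if it is homeomorphic (resp.\ diffeomorphic) to the interior of a compact manifold with possibly empty boundary.

\subsection{Clifford--Klein forms of group manifolds}

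Let $V$ be an $N$-dimensional right vector space over $\KK=\RR$, $\CC$, or $\bH$. By a \emph{classical group} we mean a noncompact group $G$ equal to $\SL_{\KK}(V)$, or to the group $\Aut_{\KK}(b)$ of a nondegenerate symmetric, antisymmetric, Hermitian, or anti-Hermitian form $b$ on $V$. The groups $\Aut_\KK(b)$ are
\[ \OO(p,q),\ \U(p,q),\ \Sp(p,q),\ \OO(N,\CC),\ \Sp(N,\RR),\ \Sp(N,\CC),\ \OO^*(2N). \]
Let $K$ be a maximal compact subgroup of $G$, let $X=G/K$, and let $\Vert\cdot\Vert$ be an operator norm on $\mathrm{End}(V)$.

\begin{definition}\label{def:dom}
Let $\rho_L,\rho_R:\Gamma\to G$ be representations of a discrete group. We say that $\rho_L$ \emph{dominates} $\rho_R$ if $\Vert\rho_R(\gamma)\Vert/\Vert\rho_L(\gamma)\Vert\to 0$ as $\gamma$ leaves every finite subset of $\Gamma$.
\end{definition}

No rate of convergence is required. The pairs of \cite[Th.\,4.1]{GGKW} satisfy this condition, since for them $\rho_L\oplus\rho_R$ is $P_1$-Anosov with limit set in the first summand \cite[Lem.\,3.3 \& Cor.\,3.4]{GGKW}.

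Suppose that $\Gamma$ is torsion-free and that $\rho_L$ dominates $\rho_R$. Then $\rho_L$ is discrete and faithful, and the action $\gamma\cdot g=\rho_L(\gamma)\,g\,\rho_R(\gamma)^{-1}$ on $G$ is free and properly discontinuous. Choose a smooth map $h:X\to X$ with $h(\rho_L(\gamma)x)=\rho_R(\gamma)h(x)$. We consider three manifolds:
\begin{align*}
M&:=(\rho_L,\rho_R)(\Gamma)\backslash (G\times G)/\Diag(G),\\
W&:=\rho_L(\Gamma)\backslash X,\\
B&:=\Gamma\backslash\widetilde{B},\quad\text{where }\widetilde{B}:=\{(x,k)\in X\times G\mid k\cdot h(x)=x\}.
\end{align*}
The manifold $B$ is a smooth bundle over $W$ with fiber $K$. Up to isomorphism it does not depend on $h$, because $X$ is contractible. If the flat $G$-bundle over $W$ defined by $\rho_R$ is topologically trivial, then $B$ is just $\rho_L(\Gamma)\backslash G$. We denote the Hilbert cube by $Q$.

\begin{theorem}\label{thm:main}
Let $G$ be a classical group, $\Gamma$ any torsion-free group, and $\rho_L,\rho_R:\Gamma\to G$ two representations such that $\rho_L$ dominates $\rho_R$.
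\begin{enumerate}
\item The spaces $M\times Q$ and $B\times Q$ are homeomorphic. In particular, $M$ and $B$ are properly homotopy equivalent.
\item Suppose $\dim G\geq 6$. Then $M$ is smoothly tame if and only if $B$ is. This holds whenever $W$ is topologically tame.
\end{enumerate}
\end{theorem}

Locally symmetric spaces of Anosov representations are topologically tame, by Kapovich and Leeb \cite{KL} and Guichard, Kassel, and Wienhard \cite[Th.\,1.4]{GKW}. This gives the following.

\begin{corollary}\label{cor:Anosov}
In the setting of Theorem~\ref{thm:main}, if $\dim G\geq6$ and $\rho_L$ is Anosov with respect to any proper parabolic subgroup, then $M$ is smoothly tame.
\end{corollary}

The actions considered in \cite{GGKW} are sharp in the sense of \cite{KK}, and remain proper after a small deformation. Both properties can fail in Corollary~\ref{cor:Anosov}.

\begin{example}
Let $\Gamma$ be free on two generators $a,a'$. Let $\rho_2:\Gamma\to\SL_2(\RR)$ be discrete and faithful with $\rho_2(a)$ unipotent. Let $\rho_1:\Gamma\to\SL_2(\RR)$ be a Schottky representation with $\Vert\rho_1(\gamma)\Vert\geq 2^{|\gamma|}\Vert\rho_2(\gamma)\Vert$ for all $\gamma$. Set $\rho_L=\rho_1\otimes\rho_2$ and $\rho_R=\rho_1\otimes\mathrm{Id}$, with values in $\OO(2,2)\subset G=\OO(3,2)$.

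Then $\rho_L$ dominates $\rho_R$, and $\rho_L$ is Anosov with respect to the stabilizer of an isotropic plane by \cite{KLP}. The Cartan projections of $\rho_L(a^j)$ and $\rho_R(a^j)$ grow linearly and differ by $O(\log j)$, so the action is not sharp. If $\rho_2(a)$ is perturbed to an elliptic element, the difference becomes bounded and the action is no longer proper.
\end{example}

\subsection{Compactifications and fibrations in higher rank}

Let $\sigma_1(g)\geq\dots\geq\sigma_N(g)$ be the singular values of $g\in G$ over $\KK$. We call $\rho:\Gamma\to G$ \emph{divergent} if $\sigma_i(\rho(\gamma))/\sigma_{i+1}(\rho(\gamma))\to+\infty$ as $\gamma\to\infty$, for some $i<N$. This is what remains of the definition of an Anosov representation when one forgets the hyperbolicity of $\Gamma$ and the boundary map.

\begin{theorem}\label{thm:div}
Let $G$ be a classical group of real rank at least $2$, other than $\OO(2,2)$ and $\SL_3(\KK)$. Let $\Gamma$ be a torsion-free group and $\rho_L:\Gamma\to G$ a divergent representation dominating $\rho_R:\Gamma\to G$.
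\begin{enumerate}
\item The manifold $M$ is smoothly tame if and only if it has the homotopy type of a finite complex. This holds in particular if $\Gamma$ has a finite classifying space.
\item In that case, $M$ is diffeomorphic to the bundle $B$ over $\rho_L(\Gamma)\backslash G/K$.
\end{enumerate}
\end{theorem}

Thus the diffeomorphism type of $M$ depends on $\rho_R$ only through the topological type of its flat bundle. For instance, if $\Gamma$ is a free group of finite rank and $G$ is connected, then $M$ is diffeomorphic to $\rho_L(\Gamma)\backslash G$.

Divergence and domination pass to arbitrary subgroups. For these $G$, the theorem therefore applies to every cover of finite homotopy type of the manifolds of \cite[Th.\,4.1]{GGKW} that is defined by a subgroup of $\Gamma$, quasiconvex or not. It also applies to groups with cusps and to geometrically infinite groups. See Remark~\ref{rem:SL3} for a variant including $\SL_3(\KK)$, and Remark~\ref{rem:closed} for a compactification by a closed manifold.

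\subsection{Tameness in rank one}

For semisimple $G$ of real rank one, domination is not a restriction. By Kassel \cite[Th.\,1.3]{Kassel}, if a torsion-free discrete subgroup of $G\times G$ acts properly on $G$, then one of its two projections dominates the other. Hyperbolic $3$-manifolds with finitely generated fundamental group are tame, by Agol \cite{Agol} and Calegari and Gabai \cite{CG}. Theorem~\ref{thm:main} thus yields the following holomorphic Riemannian analogue of Marden's conjecture.

\begin{corollary}
Let $\Gamma$ be a finitely generated torsion-free subgroup of $\SL_2(\CC)\times\SL_2(\CC)$ acting properly discontinuously on $\SL_2(\CC)$. Then the quotient is smoothly tame.
\end{corollary}

\subsection{Relation to earlier work}

For $G=\mathrm{PO}(n,1)$ and $\rho_L$ geometrically finite, Gu\'eritaud and Kassel \cite[Th.\,1.8 \& Prop.\,7.2]{GK} proved that $M$ fibers over $W$. They construct an equivariant contraction $f$ of hyperbolic space and send $g\in G$ to the fixed point of $g\circ f$. Their construction of $f$ rests on the Kirszbraun--Valentine extension theorem, which is special to constant curvature.

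We keep their fixed point idea, but work in a space of non-Euclidean norms on $V$, where Lipschitz maps do extend. That this space lies at bounded distance from $X$ for $G=\Aut_{\KK}(b)$ is an observation of Haettel \cite{Haettel}. The fixed point map is then no longer a fibration. We replace it with the space of approximate fixed points, which maps onto both $M$ and $B$ with compact contractible fibers.

Theorem~\ref{thm:div} also uses the principle that a Euclidean factor tames a manifold of finite homotopy type \cite{Siebenmann,Guilbault}. For trivial $\rho_R$, part (1) follows directly from that principle. For general $\rho_R$ no such factor is visible on $M$.

Our results do not cover all Clifford--Klein forms of group manifolds, because in higher rank there are proper actions with no domination. Nor do we treat exceptional groups, or domination with respect to other fundamental weights, which \cite[Th.\,6.2]{GGKW} allows under the Anosov condition. Unlike those of \cite{GGKW}, our compactifications are not modeled on a flag variety.

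\subsection{Organization of the paper}

Section~\ref{sec:norms} constructs an equivariant contraction of a space of norms. Section~\ref{sec:ends} collects the facts we need on ends of manifolds. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proper}, and the two parts of Theorem~\ref{thm:div} are proved in Sections~\ref{sec:tame} and~\ref{sec:fib}.

\section{Contracting maps on spaces of norms}\label{sec:norms}

In this section we thicken $X$ to a space $\cS$ on which domination gives rise to a contraction.

\subsection{The space $\cS$}

Let $m=\dim_{\RR}V$, and let $\cN$ be the set of norms $n$ on $V$ with $n(v\lambda)=|\lambda|\,n(v)$ for $\lambda\in\KK$. It is a convex subset of the Banach space of continuous functions on a sphere of $V$, and $G$ acts on it by $g\cdot n=n\circ g^{-1}$. We set
\[ D(n,n'):=\log\max_{v\neq0}\frac{n(v)}{n'(v)}. \]
This function satisfies the triangle inequality. We define a closed $G$-invariant subset $\cS\subset\cN$ and a function $d$ on $\cN\times\cN$ as follows.
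\begin{itemize}
\item For $G=\Aut_{\KK}(b)$, let $\beta=\mathrm{Re}\,b$, and let $n^*(v)=\max\{\beta(v,w)\mid n(w)\leq1\}$ be the dual norm. We set $\cS=\{n\mid n^*=n\}$ and $d(n,n')=\max(D(n,n'),D(n',n))$.
\item For $G=\SL_{\KK}(V)$, we let $\cS$ be the set of norms whose unit ball has volume $1$, and $d(n,n')=\frac12(D(n,n')+D(n',n))$.
\end{itemize}
In both cases, two elements of $\cS$ with $n\leq n'$ are equal. Hence $0<D(n,n')\leq 2d(n,n')$ for distinct $n,n'\in\cS$, and $d$ is a $G$-invariant metric on $\cS$ inducing its topology. Closed balls are compact, by the Arzel\`a--Ascoli theorem.

\begin{lemma}\label{lem:Pi}
There is a continuous $G$-equivariant retraction $\Pi:\cN\to\cS$ that does not increase $d$ and sends Euclidean norms to Euclidean norms.
\end{lemma}

\begin{proof}
For $G=\SL_{\KK}(V)$ we rescale. For $G=\Aut_{\KK}(b)$ we use Asplund's averaging procedure \cite{Asplund}. Let $\alpha(n)=\sqrt{(n^2+n^{*2})/2}$. The map $\alpha$ is equivariant, does not increase $d$, fixes $\cS$ pointwise, and preserves Euclidean norms. By the Cauchy--Schwarz inequality,
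\[ \beta(v,w)\leq\tfrac12\big(n^*(v)n(w)+n(v)n^*(w)\big)\leq\alpha(n)(v)\,\alpha(n)(w), \]
so $\alpha(n)^*\leq\alpha(n)$. Moreover, $n^*\leq n$ implies $\alpha(n)\leq n$. Therefore the sequence $(\alpha^j(n))_{j\geq1}$ decreases and is bounded below by $\alpha(n)^*$. Its limit $\Pi(n)$ is fixed by $\alpha$, hence self-dual.
\end{proof}

The Euclidean norms in $\cS$ form a single $G$-orbit. Indeed, write two of them as $\sqrt{\langle v,v\rangle}$ and $\sqrt{\langle Av,v\rangle}$, with $A$ positive and $\KK$-linear. For $G=\SL_{\KK}(V)$ we have $A^{1/2}\in G$. For $G=\Aut_{\KK}(b)$, write $\beta(v,w)=\langle Jv,w\rangle$. Self-duality of the two norms says that $J$ is orthogonal and $A=J^{-1}A^{-1}J$. Thus $A^{1/2}JA^{1/2}=J$, and again $A^{1/2}\in G$.

We identify this orbit with $X$, and let $o\in X$ be the point fixed by $K$. We may assume that $\Vert\cdot\Vert$ is the operator norm for $o$, so that
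\begin{equation}\label{eq:D}
D(o,g\cdot o)=\log\Vert g\Vert,\qquad D(g\cdot o,o)=\log\Vert g^{-1}\Vert.
\end{equation}
For $x\in X$, let $\p_x$ be the space of elements of the Lie algebra of $G$ that are self-adjoint for $x$. They have trace zero. The Riemannian geodesics $t\mapsto e^{tw}\cdot x$, for $w\in\p_x$, are also geodesics for $d$. We set $c_0=\log m$.

\begin{lemma}\label{lem:S}
\begin{enumerate}
\item There is a continuous $G$-equivariant retraction $\varpi:\cS\to X$ with $d(n,\varpi(n))\leq c_0$. It is a trivial bundle whose fiber $F$ is a compact absolute retract.
\item Any $n,n'\in\cS$ are joined in $\cS$ by a $d$-geodesic $[n,n']_t$, $t\in[0,1]$, which depends continuously on $(n,n',t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The John ellipsoid of the unit ball of $n$ defines a Euclidean norm $j(n)$ with $n\leq j(n)\leq\sqrt m\,n$. The map $j$ is continuous and $\GL_{\RR}(V)$-equivariant, so it preserves $\cN$. We take $\varpi=\Pi\circ j$. The fiber $F=\varpi^{-1}(o)$ is closed and bounded, and $(w,n)\mapsto e^w\cdot n$ is a homeomorphism $\p_o\times F\to\cS$. Thus $F$ is a retract of $\cS$, hence of the convex set $\cN$.

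(2) Let $u=D(n,n')$, $u'=D(n',n)$, and $n_t=\max(e^{-tu}n,\,e^{-(1-t)u'}n')$. Then
\[ e^{-tu}n\leq n_t\leq e^{tu'}n,\qquad e^{-(1-t)u'}n'\leq n_t\leq e^{(1-t)u}n'. \]
We take $[n,n']_t=\Pi(n_t)$.
\end{proof}

\begin{lemma}\label{lem:mono}
Let $x\in X$, $n,n'\in\cS$, and $c>0$ satisfy $e^{-c}x\leq n,n'\leq e^cx$. Let $w\in\p_x$ have operator norm $1$ for $x$, and set $t_0=me^{4c}$. The function $t\mapsto d(n,e^{tw}\cdot n')$ is at most $t_0+2c$ on $[0,t_0]$, and is strictly increasing and unbounded on $[t_0,+\infty)$.
\end{lemma}

\begin{proof}
The first assertion is the triangle inequality. Let $|\cdot|$ be the operator norm from $(V,n')$ to $(V,n)$. It is within a factor $e^{2c}$ of the operator norm for $x$, and $D(n,e^{tw}\cdot n')=\log|e^{tw}|$. The largest eigenvalue $\lambda$ of $w$ is at least $1/m$, since $w$ has trace zero.

For $s,t>0$, write $e^{(t+s)w}=e^{s\lambda}(e^{tw}-Z)$. The operator $Z$ is self-adjoint for $x$, and its eigenvalues have the form $(1-e^{-su})e^{-tu}e^{t\lambda}$ with $u\geq0$. These lie in $[0,se^{t\lambda}/t]$. Hence
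\[ |e^{(t+s)w}|\geq e^{s\lambda}\,(1-e^{4c}s/t)\,|e^{tw}|. \]
So the lower right derivative of $t\mapsto D(n,e^{tw}\cdot n')$ is at least $1/m-e^{4c}/t$. The same holds for $D(e^{tw}\cdot n',n)=D(n',e^{-tw}\cdot n)$, and the lemma follows.
\end{proof}

\subsection{An equivariant contraction}

The formula below is a variant of McShane's formula for extending Lipschitz functions.

\begin{proposition}\label{prop:f}
Suppose that $\rho_L$ dominates $\rho_R$. There is a map $f:\cS\to\cS$ such that:
\begin{enumerate}
\item $f(\rho_L(\gamma)\cdot n)=\rho_R(\gamma)\cdot f(n)$ for all $\gamma\in\Gamma$ and $n\in\cS$;
\item $d(f(n),f(n'))<d(n,n')$ for all $n\neq n'$;
\item $d(n,o)-d(f(n),o)\to+\infty$ as $d(n,o)\to+\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $p_\gamma=\rho_L(\gamma)\cdot o$ and $q_\gamma=\rho_R(\gamma)\cdot o$. By \eqref{eq:D}, we have $D(p_\gamma,o)-D(q_\gamma,o)\to+\infty$ as $\gamma\to\infty$. We can therefore find $C>0$ and a strictly increasing, unbounded, $\frac14$-Lipschitz function $\psi$ on $[0,+\infty)$, with $\psi(0)=0$, such that
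\[ D(q_\gamma,o)\leq D(p_\gamma,o)-3\psi(D(p_\gamma,o))+C\qquad\text{for all }\gamma\in\Gamma. \]
Let $r(t)=t-\psi(t)$, and for $n\in\cS$ set
\[ f_0(n):=\sup_{\gamma\in\Gamma}\ e^{-r(D(p_\gamma,n))}\,q_\gamma. \]
Write $s=D(n,o)$ and $t=D(p_\gamma,n)$. Since $D(p_\gamma,o)\leq s+t$ and $u\mapsto u-3\psi(u)$ is increasing,
\[ D(q_\gamma,o)\leq s+t-3\psi(s+t)+C\leq r(s)+r(t)-\psi(t)+C. \]
Thus the term of index $\gamma$ is at most $e^{r(s)-\psi(t)+C}\,o$, which tends to $0$ as $\gamma\to\infty$. It follows that $f_0(n)$ is the maximum of finitely many of the terms, and belongs to $\cN$. This bound and the term of index $e$ give
\begin{equation}\label{eq:f0}
D(f_0(n),o)\leq r(D(n,o))+C,\qquad D(o,f_0(n))\leq r(D(o,n)).
\end{equation}

Let $n'\neq n$. For each $\gamma$ we have $D(p_\gamma,n')\leq D(p_\gamma,n)+D(n,n')$, hence
\[ r(D(p_\gamma,n'))-r(D(p_\gamma,n))<D(n,n'). \]
Applying this to the finitely many indices that determine $f_0(n)$, we get $D(f_0(n),f_0(n'))<D(n,n')$.

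The map $f=\Pi\circ f_0$ therefore satisfies (1) and (2). By \eqref{eq:f0}, it also satisfies $d(f(n),o)\leq d(n,o)-\frac12\psi(d(n,o))+C$, which gives (3).
\end{proof}

\section{Reminders on ends of manifolds}\label{sec:ends}

In this section we recall three classical results and draw two consequences. All ANRs (absolute neighborhood retracts) are locally compact, separable, and metrizable.

\begin{fact}[{Chapman, Edwards; see \cite[\S\,43--44]{Chapman}}]\label{fact:CE}
Let $\phi:Y\to Y'$ be a proper surjective map of ANRs with contractible fibers. Then $\phi\times\mathrm{Id}_Q$ is properly homotopic to a homeomorphism. In particular, $\phi$ is a proper homotopy equivalence.
\end{fact}

A neighborhood of an end $\varepsilon$ of a smooth manifold is \emph{clean} if it is a connected, properly embedded, smooth submanifold of codimension $0$ with compact boundary. The end is \emph{stable} if the inverse system of fundamental groups of its clean neighborhoods is pro-isomorphic to a single group $\pi_1(\varepsilon)$.

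\begin{fact}[Siebenmann \cite{Siebenmann}]\label{fact:Sieb}
Let $Y$ be a connected smooth manifold of dimension $\geq6$ with finitely many ends, each of them stable with $\pi_1(\varepsilon)$ finitely presented. Then each end $\varepsilon$ has arbitrarily small clean neighborhoods $U$ for which $\pi_1(\varepsilon)\to\pi_1(U)$ is an isomorphism. If these have the homotopy type of finite complexes, then $Y$ is smoothly tame.
\end{fact}

\begin{fact}[{Wall's $\pi$--$\pi$ theorem \cite[Th.\,3.3 \& Ch.\,10]{Wall}}]\label{fact:pipi}
Let $\overline Y$ be a compact connected smooth manifold of dimension $\geq6$, with nonempty connected boundary, such that $\pi_1(\partial\overline Y)\to\pi_1(\overline Y)$ is an isomorphism. Consider a simple homotopy equivalence of pairs from a compact smooth manifold with boundary to $(\overline Y,\partial\overline Y)$. If it is normally cobordant to a diffeomorphism, then it is homotopic to a diffeomorphism.
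\end{fact}

Tameness is not a proper homotopy invariant, which is why the Hilbert cube appears in Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:Q}
Let $Y$ be a smooth manifold of dimension $\geq6$ and $Y'$ a topologically tame manifold. If $Y\times Q$ is homeomorphic to $Y'\times Q$, then $Y$ is smoothly tame.
\end{lemma}

\begin{proof}
We identify $Y\times Q$ with $Y'\times Q$. Like $Y'$, the manifold $Y$ has finitely many components and ends, and its ends are stable with finitely presented groups. Let $U$ be a clean neighborhood of an end of $Y$. The corresponding end of $Y'$ has a bicollared neighborhood $U'\simeq\partial U'\times[0,+\infty)$ with $U'\times Q\subset\mathring U\times Q$. Then $U\times Q$ deformation retracts onto $(U\times Q)\smallsetminus(\mathring U'\times Q)$. This set is compact and is locally an ANR, so it has finite homotopy type by West \cite{West}. Fact~\ref{fact:Sieb} applies.
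\end{proof}

\begin{definition}
A manifold $Y$ is \emph{$2$-connected relative to infinity} if for every compact $A\subset Y$ there is a compact $A'\supset A$ with the following property: for $0\leq j\leq2$, every map $(\mathbb D^j,\partial\mathbb D^j)\to(Y,Y\smallsetminus A')$ is homotopic, relative to the boundary, to a map into $Y\smallsetminus A$.
\end{definition}

This property is a proper homotopy invariant. By homotopy lifting, the total space of a bundle with compact fiber has it if and only if the base does.

\begin{lemma}\label{lem:2conn}
Let $Y$ be a connected smooth manifold of dimension $\geq6$ and of finite homotopy type, which is $2$-connected relative to infinity. Then $Y$ is the interior of a manifold $\overline Y$ as in Fact~\ref{fact:pipi}.
\end{lemma}

\begin{proof}
The cases $j=0,1$ show that $Y$ has exactly one end $\varepsilon$, and that $\pi_1(U)\to\pi_1(Y)$ is onto for every clean neighborhood $U$. The case $j=2$ shows that the kernels form a pro-trivial system. So $\varepsilon$ is stable and $\pi_1(\varepsilon)\simeq\pi:=\pi_1(Y)$.

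Let $U$ be as in Fact~\ref{fact:Sieb}. The chain complexes $C_*(Y;\ZZ\pi)$ and $C_*(Y,U;\ZZ\pi)$ are chain equivalent to finite free complexes, hence so is $C_*(U;\ZZ\pi)$. By Wall's finiteness criterion \cite{WallFin}, $U$ has finite homotopy type. We conclude by Fact~\ref{fact:Sieb}.
\end{proof}

\section{Properly discontinuous actions on group manifolds}\label{sec:proper}

In this section we prove Theorem~\ref{thm:main}. Let $f$ be given by Proposition~\ref{prop:f}. We take for $h$ a smooth equivariant approximation of $\varpi\circ f|_X$, so that
\begin{equation}\label{eq:h}
d(h(x),f(x))\leq c_0+1\qquad\text{for all }x\in X.
\end{equation}
The group $\Gamma$ acts on $\cS\times G$ by $\gamma\cdot(n,g)=(\rho_L(\gamma)\cdot n,\ \rho_L(\gamma)g\rho_R(\gamma)^{-1})$. For $R\geq0$, it preserves the set of approximate fixed points
\[ E_R:=\{(n,g)\in\cS\times G\mid d(n,g\cdot f(n))\leq R\}. \]

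\begin{lemma}\label{lem:toM}
The projection $E_R\to G$ is proper and surjective, with contractible fibers. For $R=0$ it is a homeomorphism.
\end{lemma}

\begin{proof}
If $(n,g)\in E_R$, then $d(n,o)-d(f(n),o)\leq R+d(o,g\cdot o)$. Properness follows by Proposition~\ref{prop:f}.(3).

Fix $g$, and let $T(n)=g\cdot f(n)$. If $T$ maps a nonempty compact set $A$ into itself, then it maps $\bigcap_jT^j(A)$ onto itself. Since $T$ strictly decreases distances, this intersection is a single point, which is the unique fixed point $n_g$ of $T$. By Proposition~\ref{prop:f}.(3), any large ball centered at $o$ is such a set $A$. So $n_g$ exists, and $E_0\to G$ is a proper continuous bijection.

Now let $R>0$, and let $A=\{n\mid d(n,Tn)\leq R\}$ be the fiber above $g$. For $n\in A$ and $n_t=[n,Tn]_t$,
\[ d(n_t,Tn_t)\leq d(n_t,Tn)+d(Tn,Tn_t)\leq d(n_t,Tn)+d(n,n_t)=d(n,Tn). \]
Thus $T(A)\subset A$, and $T|_A$ is homotopic to the identity within $A$. So are its iterates. For large $j$, the set $T^j(A)$ lies in the ball of radius $R/2$ about $n_g$. This ball is contained in $A$, and it is contractible by Lemma~\ref{lem:S}.(2). Hence $A$ is contractible.
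\end{proof}

\begin{lemma}\label{lem:toB}
For large $R$, the space $\Gamma\backslash E_R$ is a locally trivial bundle over $B$ whose fiber is the product of $F$ with a closed ball. The inclusion $\widetilde B\subset\cS\times G$ defines a section of this bundle.
\end{lemma}

\begin{proof}
Given $(n,g)\in\cS\times G$, let $x=\varpi(n)$. There is a unique $w\in\p_x$ with $g\cdot h(x)=e^w\cdot x$, and $k=e^{-w}g$ satisfies $(x,k)\in\widetilde B$. The map $(n,g)\mapsto(x,k)$ is a $\Gamma$-equivariant retraction of $\cS\times G$ onto $\widetilde B$. Moving $(n,w)$ by the transvection from $x$ to $o$ identifies it with the trivial bundle $\widetilde B\times F\times\p_o$.

Let $n'=k\cdot f(n)$. We have $d(n,x)\leq c_0$ and, by \eqref{eq:h},
\[ d(n',x)=d(f(n),h(x))\leq d(f(n),f(x))+c_0+1\leq 2c_0+1. \]
The set $E_R$ is defined by $d(n,e^w\cdot n')\leq R$. Apply Lemma~\ref{lem:mono} with $c=4c_0+2$, and take $R>t_0+2c$. Then $E_R$ meets each ray of the factor $\p_o$ in a compact segment of positive length, starting at the origin. The endpoint of this segment is the only point of the ray at which equality holds, so it depends continuously on all the data. Rescaling the rays identifies $E_R$, over $\widetilde B$, with the product of $\widetilde B\times F$ and a closed ball. The lemma follows, since $\Gamma$ acts freely and properly on $\widetilde B$.
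\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $R$ as in Lemma~\ref{lem:toB}. Then $\Gamma\backslash E_R$ is an ANR. By Lemmas \ref{lem:toM} and~\ref{lem:toB}, both maps
\[ M\longleftarrow\Gamma\backslash E_R\longrightarrow B \]
are proper and surjective with contractible fibers. Fact~\ref{fact:CE} gives (1), and Lemma~\ref{lem:Q} gives the equivalence in (2). If $W$ is the interior of a compact topological manifold, then the bundle $B$ extends over that manifold. So $B$ is topologically tame, and Lemma~\ref{lem:Q} applies again.
\end{proof}

\begin{remark}\label{rem:phi}
Since $B$ is a section of $\Gamma\backslash E_R$, the proof shows that the map $\phi:B\to M$ induced by $(x,k)\mapsto k$ is a proper homotopy equivalence.
\end{remark}

\section{Tameness for divergent representations}\label{sec:tame}

In this section we prove Theorem~\ref{thm:div}.(1), starting from a general criterion.

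\begin{proposition}\label{prop:line}
Let $\Lambda$ be a torsion-free discrete subgroup of $G$ such that:
\begin{enumerate}
\item[(a)] $\Lambda$ acts properly on $G/\exp(\RR w)$ for some nonzero $w\in\p_o$;
\item[(b)] the cohomology of $\Lambda\backslash G$, with any local coefficients, vanishes in degrees $\geq\dim G-2$.
\end{enumerate}
Then $\Lambda\backslash G$ and $\Lambda\backslash X$ are $2$-connected relative to infinity.
\end{proposition}

\begin{proof}
By (a), right multiplication by $\exp(\RR w)$ is a free proper action on $\Lambda\backslash G$. So each component of $\Lambda\backslash G$ is a product $Y\times\RR$, with $Y$ connected of dimension $\dim G-1$. Let $\pi=\pi_1(Y)$. By (b) and Poincar\'e duality, $Y$ is noncompact and the locally finite homology group $H_1^{\mathrm{lf}}(Y;\ZZ\pi)$ is zero.

Exhaust $Y$ by compact submanifolds $A_j$ of codimension $0$, such that $U_j=\overline{Y\smallsetminus A_j}$ has no compact component. The group $H_1(Y,U_j;\ZZ\pi)$ is the reduced $H_0$ of the preimage of $U_j$ in the universal cover of $Y$. These groups form an inverse system with surjective maps. By Milnor's exact sequence, their inverse limit is a quotient of $H_1^{\mathrm{lf}}(Y;\ZZ\pi)=0$. Hence they all vanish, which means that the pairs $(Y,U_j)$ are $1$-connected.

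The product of $(Y,U_j)$ with the $0$-connected pair $(\RR,\RR\smallsetminus(-j,j))$ is then $2$-connected. Therefore $Y\times\RR$ is $2$-connected relative to infinity. This passes to $\Lambda\backslash X$, the base of a bundle with compact fiber $K$.
\end{proof}

\begin{lemma}\label{lem:div}
Let $G$ be as in Theorem~\ref{thm:div}, and let $\Lambda$ be the image of a divergent representation of a torsion-free group. Then $\Lambda$ satisfies (a) and (b).
\end{lemma}

\begin{proof}
By passing to inverses, we may assume that $\sigma_i/\sigma_{i+1}$ diverges on $\Lambda$ for some $i\leq N/2$. We choose a connected reductive subgroup $L$ of real rank one on which $\sigma_i=\sigma_{i+1}$, as in Table~\ref{table}. Each matrix group in the table acts on a subspace of $V$ by extension of scalars to $\KK$, and acts trivially on a complement. In the middle column, the largest singular value is repeated. In the last column, the singular values have the form $(\sigma,1,\dots,1,\sigma^{-1})$.

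\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|}
\hline
$G$ & $L$ for $i=1$ & $L$ for $2\leq i\leq N/2$\\
\hline
$\SL_N(\KK)$, $N\geq4$ & $\SL_2(\CC)\subset\Sp(4,\RR)$ & $\SO(3,1)_0$\\
$\U(p,q)$, $\Sp(p,q)$, $p\geq q\geq2$ & $\SL_2(\CC)\subset\Sp(4,\RR)$ & $\U(2,1)$\\
$\Sp(N,\CC)$, $N\geq4$ & $\SL_2(\CC)\subset\Sp(4,\RR)$ & $\Sp(2,\CC)$\\
$\Sp(N,\RR)$, $N\geq4$ & $\SL_2(\CC)\subset\Sp(4,\RR)$ & $\Sp(2,\RR)$ \ $(*)$\\
$\OO(N,\CC)$, $\OO^*(2N)$, $N\geq4$ & $\SL_2(\CC)\otimes\mathrm{Id}\subset\OO(4,\CC)$ & $\SO(3,1)_0$\\
$\OO(p,q)$, $p\geq4$, $q\geq2$ & $\U(2,1)\subset\OO(4,2)$ & $\SO(3,1)_0$\\
$\OO(3,3)$ & $\SO(3,\CC)\subset\OO(3,3)$ & $\SO(3,1)_0$\\
$\OO(3,2)$ & $\U(1,1)\subset\OO(2,2)$ \ $(*)$ & $\SO(3,1)_0$\\
\hline
\end{tabular}
\vspace{0.2cm}
\caption{Subgroups $L$ of $G$ on which $\sigma_i=\sigma_{i+1}$.}
\label{table}
\end{table}

Multiplication by elements of a compact set changes singular values by bounded factors. Hence $\Lambda$ acts properly on $G/L$, which gives (a).

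Let $S$ be the solvable factor of an Iwasawa decomposition of $L$. It is contractible, so $\Lambda\backslash G$ is homotopy equivalent to the manifold $\Lambda\backslash G/S$. We have $\dim S\geq3$, and hence (b), except in the two cases marked $(*)$.

In those cases $\dim S=2$, and it suffices to know that $\Lambda\backslash G/S$ has no compact component. This holds because $G_0/L$ has no compact Clifford--Klein form. For $\SO(3,2)_0/\U(1,1)$ and $\Sp(4,\RR)/\Sp(2,\RR)$, this is due to Kassel and Tholozan \cite[Cor.\,1.17]{KT}. For $\Sp(N,\RR)/\Sp(2,\RR)$ with $N\geq6$, it follows from Zimmer's theorem \cite{Zimmer}, since the centralizer of $L$ contains the higher-rank simple group $\Sp(N-2,\RR)$, whose Lie algebra has no nontrivial homomorphism to that of $L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:div}.(1)]
By Lemma~\ref{lem:div} and Proposition~\ref{prop:line}, the manifold $W$ is $2$-connected relative to infinity. So is $B$, and so is $M$ by Theorem~\ref{thm:main}.(1). If $M$ has finite homotopy type, then Lemma~\ref{lem:2conn} applies to each of its components. The converse is clear. Finally, if $\Gamma$ has a finite classifying space, then $W$ has finite homotopy type, hence so do $B$ and $M$.
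\end{proof}

\section{Fibration over the locally symmetric space}\label{sec:fib}

By the previous section, Theorem~\ref{thm:div}.(2) is a special case of the following.

\begin{theorem}\label{thm:fib}
In the setting of Theorem~\ref{thm:main}, suppose that $\dim G\geq6$, that $W$ is $2$-connected relative to infinity, and that $M$ has finite homotopy type. Then $M$ is smoothly tame and diffeomorphic to $B$.
\end{theorem}

We first construct a proper normal cobordism between the map $\phi$ of Remark~\ref{rem:phi} and the identity. Let $I=[0,1]$.

\begin{lemma}\label{lem:cob}
There are a smooth manifold $\mathcal V$ with boundary $M\sqcup B$, a proper map $\Phi:\mathcal V\to M\times I$, and a stable isomorphism between $T\mathcal V$ and $\Phi^*T(M\times I)$, such that $\Phi$ is the identity of $M$ above $0$ and is $\phi$ above $1$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:toM}, the fixed point $n_g$ of $g\cdot f$ depends continuously and equivariantly on $g$. Let $z:G\to X$ be a smooth equivariant approximation of $g\mapsto\varpi(n_g)$, with $d(z(g),n_g)\leq c_0+1$. Then $d(z(g),g\cdot f(z(g)))\leq2(c_0+1)$.

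Let $P=\Gamma\backslash(X\times G)$, and let $\xi$ be the vector bundle over $P$ with fiber $T_xX$ at $(x,g)$. Consider its two sections
\[ s_0(x,g)=\exp_x^{-1}(z(g)),\qquad s_1(x,g)=\exp_x^{-1}(g\cdot h(x)). \]
Both are transverse to the zero section: vary $x$ for $s_0$, and $g$ for $s_1$. Their zero sets are a copy of $M$ and the manifold $B$.

Suppose that $(1-t)s_0+ts_1$ vanishes at $(x,g)$ for some $t\in I$, and write $z=z(g)$. Then $x$ lies on the geodesic segment from $z$ to $g\cdot h(x)$. Using \eqref{eq:h}, we get
\begin{align*}
d(z,x)+d(x,g\cdot h(x))&=d(z,g\cdot h(x))\\
&\leq d(z,g\cdot f(z))+d(f(z),f(x))+d(f(x),h(x))\\
&\leq d(z,x)+3(c_0+1).
\end{align*}
Hence $(x,g)\in E_{4c_0+4}$.

Perturb this homotopy of sections, keeping its ends fixed, to a section over $P\times I$ that is transverse to zero. If the perturbation is small enough in the strong topology, then its zero set $\mathcal V$ lies in $(\Gamma\backslash E_{4c_0+5})\times I$. The projection $\Phi:\mathcal V\to M\times I$ is then proper, by Lemma~\ref{lem:toM}. Along $\mathcal V$, the tangent bundle of $P\times I$ is isomorphic both to $T\mathcal V\oplus\xi$ and to $\Phi^*T(M\times I)\oplus\xi$.
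\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fib}]
We argue on each component of $M$ separately. By Theorem~\ref{thm:main}.(1) and Lemma~\ref{lem:2conn}, we can write
\[ M=\overline M\cup(\partial\overline M\times[0,+\infty)),\qquad B=\overline B\cup(\partial\overline B\times[0,+\infty)), \]
where $\overline M$ and $\overline B$ are as in Fact~\ref{fact:pipi}. After a proper homotopy, $\phi$ is a product on the collars and restricts to a homotopy equivalence of pairs $\overline\phi:(\overline B,\partial\overline B)\to(\overline M,\partial\overline M)$.

We may assume that $\overline\phi$ is simple. Indeed, $\dim\partial\overline B\geq5$, so each element of the Whitehead group of $\pi_1(\partial\overline B)=\pi_1(\overline B)$ is the torsion of an $h$-cobordism on $\partial\overline B$. Attaching such a cobordism to $\overline B$ does not change the diffeomorphism type of the interior (see \cite[\S\,11]{Milnor}). We can thus choose $\overline B$ so that $\overline\phi:\overline B\to\overline M$ has zero torsion. By Poincar\'e--Lefschetz duality, the relative torsion vanishes too. The torsion of the boundary map then vanishes as well, since $\pi_1(\partial\overline M)=\pi_1(\overline M)$.

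Extend the proper homotopy of $\phi$ to a proper homotopy of the map $\Phi$ of Lemma~\ref{lem:cob}. Then make $\Phi$ transverse to $\partial\overline M\times I$, without changing it on $\partial\mathcal V$. The map $\Phi$ has degree one, since it is the identity above $0$. Therefore $\Phi^{-1}(\overline M\times I)$ is a compact normal cobordism of pairs between the identity of $\overline M$ and $\overline\phi$. By Fact~\ref{fact:pipi}, the manifolds $\overline B$ and $\overline M$ are diffeomorphic, and so are $B$ and $M$.
\end{proof}

\begin{remark}\label{rem:SL3}
By the Leray--Serre spectral sequence, condition (b) of Proposition~\ref{prop:line} holds if $\Lambda$ has cohomological dimension at most $\dim X-3$. Theorem~\ref{thm:fib} then requires only condition (a) in place of divergence. For $G=\SL_3(\KK)$, a divergent representation satisfies (a) with $w=\mathrm{diag}(1,1,-2)$. So Theorem~\ref{thm:div} remains true for $\SL_3(\KK)$ under this bound on the cohomological dimension, in particular for free groups and surface groups.
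\end{remark}

\begin{remark}\label{rem:closed}
In Theorem~\ref{thm:div}, suppose that $G=\Aut_{\KK}(b)$ and that $\Gamma$ has a finite classifying space. Then $\dim X\geq6$, so $W$ is the interior of a compact manifold $\overline W$ by Lemma~\ref{lem:2conn}. The bundle $B$ extends over $\overline W$, together with its free involution $k\mapsto-k$. Gluing the boundary to itself by this involution gives a closed smooth manifold containing $M\simeq B$ as a dense open subset. For Anosov $\rho_L$, such a manifold was obtained in \cite[Th.\,4.1]{GGKW} as the quotient of a domain of discontinuity.
\end{remark}

\end{document}
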